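\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\vac}{{\bf 1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Realizations of simple affine vertex algebras: a short proof]{A short proof of the realizations of simple affine vertex algebras: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Adamovi\'c's theorem that, at non-integral admissible levels, $V_k(sl(2))$ and $V_k(osp(1,2))$ embed into the tensor product of a Virasoro or $N=1$ minimal model with free fields. Both the affine relations and the vanishing of the maximal ideal are deduced from one elementary lemma, which allows us to set the free-field oscillators equal to zero. The proof uses no screening operators, no relaxed modules and no description of the maximal ideal.
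\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\g$ be $sl(2)$ or $osp(1,2)$. We write $V^k(\g)$ for its universal affine vertex algebra of level $k$, $J^k(\g)$ for the maximal ideal, and $V_k(\g)$ for the simple quotient. Inverse quantum Hamiltonian reduction \cite{Sem,Ad} realizes $V_k(\g)$ inside the tensor product of a simple $\mathcal W$--algebra with free fields. To obtain such a realization one has to check that certain explicit vectors satisfy the affine relations, and then that the resulting homomorphism annihilates $J^k(\g)$. In this paper we do both with the same lemma.

Let $L^{Vir}(d_{p,p'},0)$ and $L^{ns}(c_{p,q},0)$ be the simple Virasoro and $N=1$ Neveu-Schwarz vertex algebras of central charges
$$d_{p,p'}=1-\frac{6(p-p')^2}{pp'},\qquad c_{p,q}=\frac32-\frac{3(p-q)^2}{pq}.$$
The fermionic vertex algebra $F$ and the half-lattice vertex algebras $\Pi(0)\subset\Pi^{1/2}(0)$ are recalled in Section \ref{prelim}. We give a new proof of the following result.

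\begin{theorem}\label{main} \cite[Theorem 1.1]{Ad}
Let $p,p',q\ge 2$ be integers.
\begin{itemize}
\item[(1)] If $(p,p')=1$ and $k+2=\frac{p}{p'}$, there is an injective homomorphism
$$\Phi_1:V_k(sl(2))\rightarrow L^{Vir}(d_{p,p'},0)\otimes\Pi(0).$$
\item[(2)] If $(\frac{p-q}{2},q)=1$ and $k+\frac32=\frac{p}{2q}$, there is an injective homomorphism
$$\Phi_2:V_k(osp(1,2))\rightarrow L^{ns}(c_{p,q},0)\otimes F\otimes\Pi^{1/2}(0).$$
\end{itemize}
\end{theorem}

The formulas for these maps are due to A. M. Semikhatov \cite{Sem} for $sl(2)$ and to D. Adamovi\'c \cite{Ad} for $osp(1,2)$. Let us recall the two existing approaches to the theorem.
\begin{itemize}
\item In \cite{Ad}, part (1) is obtained from the Wakimoto realization, by comparing the screening integrals for Virasoro and affine singular vectors \cite{TK,RW}. Part (2) uses part (1), a full calculation of operator products, an embedding of two Virasoro minimal models into $L^{ns}(c_{p,q},0)\otimes F$, and the simplicity of $J^k(\g)$.

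\item The closest earlier argument is that of D. Adamovi\'c, K. Kawasetsu and D. Ridout \cite{AKR} for the Bershadsky--Polyakov algebra; see also \cite{Fe,ACG}. They check the relations directly. They then prove that every non-zero submodule of certain relaxed modules meets the top component, and deduce that a non-zero proper ideal of the image contains a singular vector $e^{nc}$. We borrow from \cite[Section 6]{AKR} the idea of reducing to this vector.
\end{itemize}

Our proof is organized as follows. Let $\pi$ be the projection which sets the creation operators of the free fields equal to zero.
\begin{itemize}
\item In Section \ref{criterion} we show that a vector annihilated by the raising operators of the Borel subalgebra is fixed by $\pi$ (Lemma \ref{key}). This is read off from the formula for $Y(e^c,z)$, without choosing a basis. That the Borel subalgebra controls the lattice factor was observed, in other forms, in \cite{ALZ,ACG}.

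\item The errors in the relations between negative root vectors span a space which is stable under these operators, much as in the usual proof of the Serre relations. So these relations need to be checked only after applying $\pi$ (Proposition \ref{crit}). This takes a few lines in each case (Sections \ref{sl2} and \ref{osp}).

\item In Section \ref{proof} we apply the same lemma to a singular vector in the image of $J^k(\g)$. This step takes the place of the screening integrals of \cite{Ad} and of the analysis of relaxed modules in \cite{AKR}. It treats both algebras together, and it works for every non-critical $k\notin\Z_{\ge0}$.
\end{itemize}

\section{Preliminaries}\label{prelim}

In this section we fix notation. We use only the basic facts on vertex superalgebras found in \cite{K}, in particular skew-symmetry and the commutator formula. We write $v(z)=Y(v,z)=\sum_n v_nz^{-n-1}$. All brackets are superbrackets, and $\sim$ denotes equality of the singular parts at $z=0$.

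\subsection{Affine vertex algebras}
The Lie superalgebra $osp(1,2)$ has even part $sl(2)=\mbox{span}\{e,h,f\}$, with the usual brackets, and odd part spanned by $x,y$, where
\begin{gather*}
[h,x]=x,\quad [h,y]=-y,\quad [x,x]=2e,\quad [x,y]=h,\quad [y,y]=-2f,\\
[x,f]=y,\quad [y,e]=x,\quad [x,e]=[y,f]=0.
\end{gather*}
The invariant form is given by $(e,f)=1$ and $(h,h)=(x,y)=2$. Put $(u_+,u_-)=(e,f)$ for $sl(2)$ and $(u_+,u_-)=(x,y)$ for $osp(1,2)$. In both cases $u_\pm$ generate $\g$ and $[u_+,u_-]=h$.

A parity-preserving linear map $\rho$ from $\g$ to a vertex superalgebra extends to a homomorphism from $V^k(\g)$ if and only if, for all $a,b\in\g$,
\begin{equation}\label{rel}
Y(\rho(a),z)\rho(b)\sim\frac{k(a,b)}{z^2}\vac+\frac{\rho([a,b])}{z}.
\end{equation}
We call this relation $R(a,b)$. By skew-symmetry it is equivalent to $R(b,a)$.

\subsection{The vertex algebra $\V$}
Let $\mathfrak h=\C c\oplus\C d$ with $\la c,c\ra=\la d,d\ra=0$ and $\la c,d\ra=2$, and let $M(1)$ be its Heisenberg vertex algebra. The half-lattice vertex algebras \cite{BDT,Ad} are
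$$\Pi(0)=M(1)\otimes\C[\Z c],\qquad \Pi^{1/2}(0)=M(1)\otimes\C[\tfrac12\Z c].$$
They are purely even, and
$$Y(e^{mc},z)=e^{mc}E^-_m(z)E^+_m(z),\qquad E^\pm_m(z)=\exp\Big(-m\sum_{\pm n>0}\frac{c(n)}{n}z^{-n}\Big).$$
Set $\mu=\frac12d+\frac k4c$ and $\nu=\frac12d-\frac k4c$. Then
$$\la\mu,\mu\ra=-\la\nu,\nu\ra=\tfrac k2,\qquad \la\mu,\nu\ra=0,\qquad \la\mu,c\ra=\la\nu,c\ra=1,\qquad 2\mu=2\nu+kc.$$
The vertex superalgebra $F$ is generated by an odd field $\Psi(z)=\sum_{r\in\frac12+\Z}\Psi(r)z^{-r-1/2}$ with $[\Psi(r),\Psi(s)]=\delta_{r+s,0}$.

From now on $k$ is non-critical, that is, $k\ne-2$ for $sl(2)$ and $k\neq-\frac32$ for $osp(1,2)$. Define
\begin{align*}
sl(2):&\quad \V=W\otimes\Pi(0),&& W=L^{Vir}(d_k,0),&& d_k=1-\tfrac{6(k+1)^2}{k+2},\\
osp(1,2):&\quad \V=W\otimes F\otimes\Pi^{1/2}(0),&& W=L^{ns}(c_k,0),&& c_k=\tfrac32-\tfrac{6(k+1)^2}{k+3/2}.
\end{align*}
Let $\omega=L(-2)\vac$ be the conformal vector of $W$. In the second case let $G=G(-\frac32)\vac$ be the superconformal vector, normalized by $G(z)G\sim\frac{2c_k}{3z^3}\vac+\frac{2\omega}{z}$.

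Let $\V^0$ denote $W\otimes M(1)$ or $W\otimes F\otimes M(1)$, so that $\V=\bigoplus_m\V^0e^{mc}$. Elements of $\V^0$ are polynomials, with coefficients in $W$, in the \emph{creation operators} $\gamma(-n)$ and $\Psi(-r)$, where $\gamma\in\mathfrak h$ and $n,r>0$. In such polynomials we abbreviate
$$c=c(-1),\quad \nu=\nu(-1),\quad \nu'=\nu(-2),\quad \psi=\Psi(-\tfrac12),\quad \psi'=\Psi(-\tfrac32).$$
For $w\in W$ we put $w'=L(-1)w$, so that $w(z)\vac=w+zw'+O(z^2)$.

For $A\in\V^0$, the normally ordered product defining $Y(Ae^{mc},z)$ equals $e^{mc}E_m^-(z)A(z)E_m^+(z)$. The operator $E^+_m(z)$ fixes each $c(-n)$ and substitutes $\nu(-n)-mz^{-n}$ for $\nu(-n)$. Denote by $B[m]$ the result of this substitution in $B\in\V^0$. Then
\begin{equation}\label{Y}
Y(Ae^{mc},z)\,Be^{lc}=e^{mc}E^-_m(z)\,A(z)\,B[m]\,e^{lc},\qquad E^-_m(z)=1+mcz+O(z^2).
\end{equation}
We shall often apply this to $S=\nu^2+(k+1)\nu'$, for which
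\begin{equation}\label{S}
S[m]=S-\frac{2m\nu}{z}-\frac{m(k+1-m)}{z^2}.
\end{equation}

We grade $\V$ by letting $\deg(Ae^{mc})\in\frac12\Z_{\ge0}$ be the usual conformal weight of $A$. Thus $\deg e^{mc}=0$, $\deg\psi=\frac12$ and $\deg\nu=1$. By (\ref{Y}), the operator $v_n$ has degree $\deg v-n-1$.

\subsection{The projection $\pi$}
Let $\pi:\V\rightarrow\bigoplus_m We^{mc}$ be the projection which sets all creation operators equal to zero. Since $A(z)$ is normally ordered, (\ref{Y}) gives
\begin{equation}\label{piY}
\pi\big(Y(Ae^{mc},z)\,Be^{lc}\big)=e^{mc}\,\pi\big(A^+(z)\,B[m]\,e^{lc}\big).
\end{equation}
Here $A^+(z)$ is obtained from $A(z)$ by replacing the free fields by their annihilation parts; the fields of $W$ are left unchanged. On polynomials in $\nu,\nu',\psi,\psi'$, multiplied by $e^{lc}$, these parts act as
\begin{equation}\label{plus}
\nu^+(z)=\frac lz-\frac{k}{2z^2}\,\partial_\nu-\frac{k}{z^3}\,\partial_{\nu'},\qquad
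\Psi^+(z)=\frac1z\,\partial_\psi+\frac1{z^2}\,\partial_{\psi'}.
\end{equation}
The derivations $\partial_\psi$ and $\partial_{\psi'}$ are odd, so they anticommute with the modes of $G$.

\section{A criterion for the affine relations}\label{criterion}

In this section $\rho:\g\rightarrow\V$ is a parity-preserving linear map such that
\begin{equation}\label{borel}
\rho(e)=e^c,\qquad \rho(h)=2\mu(-1)\vac,\qquad\mbox{and}\quad \rho(x)=\sqrt2\,\psi e^{c/2}\ \mbox{ if }\g=osp(1,2).
\end{equation}
By (\ref{Y}) we have $Y(\rho(x),z)\rho(x)\sim 2e^c/z$, so $R(x,x)$ holds. We call
$$\rho(u_+)_n\quad(n\ge0),\qquad \rho(h)_n\quad(n>0)$$
the \emph{raising operators}.

\begin{lemma}\label{key}
Let $v\in\V$, and let $U\subset\V$ be a subspace.
\begin{itemize}
\item[(1)] If all raising operators annihilate $v$, then $\pi(v)=v$.
\item[(2)] If $U$ is stable under the raising operators and $\pi(U)=0$, then $U=0$.
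\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $\rho(e)_nv=0$ for $n\ge0$; for $osp(1,2)$ this is because $2\rho(e)_n=[\rho(x)_n,\rho(x)_0]$. So $e^cE_1^-(z)E_1^+(z)v$ is regular at $z=0$. The factor $e^cE_1^-(z)$ is an invertible power series, hence $E_1^+(z)v$ is regular. But it is a polynomial in $z^{-1}$ with constant term $v$, so $E^+_1(z)v=v$. Differentiating in $z$ gives $c(n)v=0$ for $n>0$. Since $c$ and $\mu$ span $\mathfrak h$, we get $\gamma(n)v=0$ for all $\gamma\in\mathfrak h$ and $n>0$.

For $osp(1,2)$ we now have $Y(\rho(x),z)v=\sqrt2\,e^{c/2}E^-_{1/2}(z)\Psi(z)v$. So $\Psi(z)v$ is regular too, that is, $\Psi(r)v=0$ for $r>0$. In both cases $v$ is annihilated by the partial derivatives with respect to all creation operators, and therefore $\pi(v)=v$.

(2) The raising operators strictly lower the degree, and degrees are non-negative. If $U\ne0$, they therefore annihilate some non-zero $v\in U$. By (1), $v=\pi(v)=0$, a contradiction.
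\end{proof}

\begin{proposition}\label{crit}
Assume that
\begin{itemize}
\item[(a)] $R(h,b)$ and $R(u_+,b)$ hold for all $b\in\g$;
\item[(b)] $R(u_-,u_-)$ and $R(u_-,f)$ hold after applying $\pi$ to both sides.
\end{itemize}
Then $\rho$ extends to a homomorphism $V^k(\g)\rightarrow\V$.
\end{proposition}

\begin{proof}
The subspace $K=\C\vac\oplus\g$ of $V^k(\g)$ is stable under $a(n)$ for $a\in\g$ and $n\ge0$. Extend $\rho$ to $K$ by $\rho(\vac)=\vac$, and define
$$D_n(a)=\rho(a)_n\circ\rho-\rho\circ a(n):K\rightarrow\V\qquad(n\ge0).$$
Call $a$ \emph{good} if all $D_n(a)$ vanish, that is, if $R(a,b)$ holds for all $b$. If $a$ is good, the commutator formula gives $[\rho(a)_m,\rho(b)_n]=\rho([a,b])_{m+n}$ for $m,n\ge0$. Hence, for good $a$ and any $b$, both of definite parity,
\begin{equation}\label{D}
\rho(a)_m\circ D_n(b)=D_{m+n}([a,b])+(-1)^{|a||b|}D_n(b)\circ a(m).
\end{equation}
In particular the bracket of two good elements is good. By (a), the elements $h$ and $u_+$ are good, and so is $e$.

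Let $U=\sum_{n\ge0}D_n(u_-)K$. Apply (\ref{D}) with $b=u_-$ and $a=h,u_+$. Since $[h,u_-]\in\C u_-$ and $[u_+,u_-]=h$, the space $U$ is stable under the raising operators. By skew-symmetry, each $D_n(u_-)$ annihilates $h$, $u_+$ and $e$, and it clearly annihilates $\vac$. Together with (b), this gives $\pi(U)=0$. By Lemma \ref{key}, $U=0$, so $u_-$ is good. As $u_\pm$ generate $\g$, all relations (\ref{rel}) hold.
\end{proof}

\section{Realization of $V^k(sl(2))$}\label{sl2}

In this section and the next we verify conditions (a) and (b). In calculations we omit $\rho$ from the notation. Put $T=(k+2)\omega$.

\begin{proposition}\label{hom-sl2} \cite{Sem}
There is a homomorphism $\Phi:V^k(sl(2))\rightarrow\V$ such that
$$e\mapsto e^c,\qquad h\mapsto2\mu(-1)\vac,\qquad f\mapsto(T-S)e^{-c}.$$
\end{proposition}

\begin{proof}
(a) The relations $R(h,b)$ follow from $\la\mu,\nu\ra=0$, $\la\mu,c\ra=1$ and $\la\mu,\mu\ra=\frac k2$. They include $R(e,h)$, by skew-symmetry. By (\ref{Y}) and (\ref{S}), $e(z)e$ is regular and
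$$e(z)f=E^-_1(z)\Big(T-S+\frac{2\nu}{z}+\frac{k}{z^2}\Big)\sim\frac{k}{z^2}+\frac{2\nu+kc}{z}=\frac{k}{z^2}+\frac hz.$$

(b) We must show that $\pi(f(z)f)$ is regular. We have $S[-1]=S+\frac{2\nu}{z}+\frac{k+2}{z^2}$. By (\ref{plus}) with $l=-1$, the operator $S^+(z)=\nu^+(z)^2+(k+1)(\partial_z\nu^+(z))$ acts on the span of $1,\nu,\nu^2,\nu'$ as
$$\frac{k+2}{z^2}+\frac{k(k+2)}{z^3}\,\partial_\nu+\frac{k^2}{4z^4}\,\partial_\nu^2+\frac{k(3k+5)}{z^4}\,\partial_{\nu'}.$$
Applying this to $S[-1]$ and setting $\nu=\nu'=0$ gives $z^{-4}$ times
$$(k+2)^2+2k(k+2)+\tfrac12k^2+k(k+1)(3k+5)=\tfrac12(k+2)(6k^2+11k+4)=-\tfrac12(k+2)^2d_k.$$
Now (\ref{piY}) reads
$$\pi(f(z)f)=\Big(T(z)T-\frac{k+2}{z^2}\big(T(z)\vac+T\big)-\frac{(k+2)^2d_k}{2z^4}\Big)e^{-2c}.$$
This is regular by the Virasoro relation
$$T(z)T\sim\frac{(k+2)^2d_k}{2z^4}+(k+2)\Big(\frac{2T}{z^2}+\frac{T'}{z}\Big).$$
The claim follows from Proposition \ref{crit}.
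\end{proof}

\section{Realization of $V^k(osp(1,2))$}\label{osp}

Put $t=k+\frac12$, $\kappa=t+1=k+\frac32$ and $g=-\frac12\sqrt{-2\kappa}\,G$. Since $-\frac13\kappa c_k=\frac12t(4t+3)$, the Neveu-Schwarz relations give
\begin{equation}\label{NS}
g(z)g\sim\frac{t(4t+3)}{2z^3}-\frac{\kappa\omega}{z},\qquad g(z)\omega\sim\frac{3g}{2z^2}+\frac{g'}{2z}.
\end{equation}
Define
$$P=g+\nu\psi+t\psi',\qquad \Omega=\kappa\omega-g\psi-\tfrac t2\,\psi'\psi.$$

\begin{proposition}\label{hom-osp} \cite{Ad}
There is a homomorphism $\Phi:V^k(osp(1,2))\rightarrow\V$ such that
\begin{gather*}
e\mapsto e^c,\qquad h\mapsto2\mu(-1)\vac,\qquad f\mapsto(\Omega-S)e^{-c},\\
x\mapsto\sqrt2\,\psi e^{c/2},\qquad y\mapsto\sqrt2\,Pe^{-c/2}.
\end{gather*}
\end{proposition}

\begin{proof}
(a) The relations $R(h,b)$, and hence $R(x,h)$, hold as before. We have already seen $R(x,x)$, and $x(z)e$ is regular. Next, $\Psi(z)\psi=z^{-1}+O(z)$ and $\Psi(z)\psi'=z^{-2}+O(1)$. So (\ref{Y}) gives
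$$x(z)y=2E^-_{1/2}(z)\Psi(z)\Big(g+\Big(\nu-\frac1{2z}\Big)\psi+t\psi'\Big)
\sim2\Big(1+\frac{cz}{2}\Big)\Big(\frac\nu z+\frac k{z^2}\Big)\sim\frac{2k}{z^2}+\frac hz.$$
Using (\ref{S}) and
$$\Psi(z)\Omega\sim\frac gz-\frac t2\Big(\frac{\psi}{z^2}-\frac{\psi'}{z}\Big),\qquad \Psi(z)\vac=\psi+z\psi'+O(z^2),$$
we also get
$$x(z)f=\sqrt2\,E^-_{1/2}(z)\Psi(z)\Big(\Omega-S+\frac\nu z+\frac{t}{2z^2}\Big)e^{-c/2}\sim\frac{\sqrt2\,Pe^{-c/2}}{z}=\frac yz.$$

(b) We have $P^+(z)=g(z)+\nu^+(z)\Psi^+(z)+t(\partial_z\Psi^+(z))$. By (\ref{plus}), on the vectors used below this operator acts as
\begin{equation}\label{P}
P^+(z)=g(z)+\frac{l-t}{z^2}\,\partial_\psi+\frac{l-2t}{z^3}\,\partial_{\psi'}-\frac{k}{2z^3}\,\partial_\nu\partial_\psi.
\end{equation}
Indeed, the omitted terms contain $\partial_\nu\partial_{\psi'}$, $\partial_{\nu'}\partial_\psi$ or $\partial_{\nu'}\partial_{\psi'}$, and these annihilate both
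$$P[-\tfrac12]=g+\Big(\nu+\frac1{2z}\Big)\psi+t\psi'\qquad\mbox{and}\qquad
(\Omega-S)[-\tfrac12]=\Omega-S-\frac\nu z-\frac{\kappa}{2z^2}.$$

Apply (\ref{P}) with $l=-\frac12$ to the first vector. After projection, the last three terms contribute $z^{-3}$ times
$$-\tfrac12\big(t+\tfrac12\big)-t\big(2t+\tfrac12\big)-\tfrac k2=-\tfrac12t(4t+3).$$
So (\ref{piY}) and (\ref{NS}) give
$$\pi(y(z)y)=2\Big(g(z)g-\frac{t(4t+3)}{2z^3}\Big)e^{-c}\sim-\frac{2\kappa\omega}{z}\,e^{-c}=-\frac{2\pi(f)}{z}.$$

Now apply (\ref{P}) with $l=-1$ to the second vector. Its only term of degree one in $\psi,\psi'$ is $-g\psi$, and $\partial_\psi(-g\psi)=g$. Since $l-t=-\kappa$, we get
$$\pi(y(z)f)=\sqrt2\,\kappa\Big(g(z)\omega-\frac{g(z)\vac}{2z^2}-\frac{g}{z^2}\Big)e^{-3c/2},$$
which is regular by (\ref{NS}). The claim follows from Proposition \ref{crit}.
\end{proof}

\begin{remark}
The simplicity of $W$ has not been used so far. Hence Propositions \ref{hom-sl2} and \ref{hom-osp} also hold when $W$ is the universal Virasoro or Neveu-Schwarz vertex algebra.
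\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

In this section $\g$ is either of the two algebras, and $\Phi$ is the homomorphism of Proposition \ref{hom-sl2} or \ref{hom-osp}. If $b\in\g$ has $h$--weight $2j$, then $\Phi(b)$ lies in $\V^0e^{jc}$ and has degree $1-j$. Consequently, $\Phi$ maps a vector of conformal weight $N$ and $h(0)$--weight $2m$ to a vector of degree $N-m$ in $\V^0e^{mc}$.

\begin{theorem}\label{descent}
Assume that $k$ is non-critical and $k\notin\Z_{\ge0}$. Then $\Phi(J^k(\g))=0$.
\end{theorem}

\begin{proof}
Assume the contrary. Since $k$ is non-critical, $J^k(\g)$ is graded by conformal weight and by $h(0)$--weight, and its conformal weights are positive integers. Choose $w\in J^k(\g)$, of conformal weight $N$ and $h(0)$--weight $2m$, such that $v=\Phi(w)\ne0$. Take $N$ minimal, and then $m$ maximal. Then $v$ is singular: it is annihilated by $u_+(0)$ and by $a(n)$ for all $a\in\g$ and $n>0$. By Lemma \ref{key}(1),
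$$v=u\,e^{mc},\qquad u\in W,\qquad \deg u=N-m.$$
By (\ref{piY}) and (\ref{plus}) we have, for $sl(2)$ and $osp(1,2)$ respectively,
$$\pi(f(z)v)=\Big(T(z)+\frac{m(k+1-m)}{z^2}\Big)u\,e^{(m-1)c},\qquad
\pi(y(z)v)=\sqrt2\,g(z)u\,e^{(m-\frac12)c}.$$
The left-hand sides have at most a simple pole. In the first case this gives $L(n)u=0$ for $n>0$. In the second case it gives $G(r)u=0$ for $r>0$, and then also $L(n)u=\frac12[G(\frac12),G(n-\frac12)]u=0$ for $n>0$. But $W$ is an irreducible highest weight module for the Virasoro, respectively Neveu-Schwarz, algebra. Therefore $u\in\C\vac$.

Hence $m=N$, and $v$ is a non-zero multiple of $e^{Nc}=\Phi(e(-1)^N\vac)$. Since
$$f(1)e(-1)^N\vac=N(k+1-N)\,e(-1)^{N-1}\vac,$$
the condition $f(1)v=0$ gives $N(k+1-N)e^{(N-1)c}=0$. So $k=N-1\in\Z_{\ge0}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (1) we have $d_k=d_{p,p'}$, and $k+2=p/p'$ is in lowest terms with $p'\ge2$. In case (2) we have $c_k=c_{p,q}$, and $k+1=\frac{(p-q)/2}{q}$ is in lowest terms with $q\ge2$. In both cases $k$ is non-critical and is not an integer. By Theorem \ref{descent}, $\Phi$ induces a homomorphism $V_k(\g)\rightarrow\V$. It is non-zero because $e\mapsto e^c$, and so it is injective because $V_k(\g)$ is simple.
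\end{proof}

\begin{remark}
The hypothesis $k\notin\Z_{\ge0}$ in Theorem \ref{descent} is necessary. For $k\in\Z_{\ge0}$, the singular vector $e(-1)^{k+1}\vac\in J^k(\g)$ is mapped to $e^{(k+1)c}\ne0$.
\end{remark}

\end{document}
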